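\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\Th}{\mathbb T^{hol}}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\m}{\mathcal M}
\newcommand{\E}{\mathscr E}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\kk}{\operatorname{KK}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

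\title{The transverse index theorem for filtered manifolds via almost orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cren's theorem that a transversally Rockland operator with holonomy invariant transverse symbol defines a K-homology class, which is obtained from the equivariant KK-class of the symbol by descent and deformation. One inequality, derived from the Cotlar--Stein lemma, shows that the Kasparov relations over the deformation groupoid need only be checked at $t=0$.
\end{abstract}

\section{Introduction}

Let $M$ be a manifold, not necessarily compact, with subbundles $H^0\subset H^1\subset\dots\subset H^d=TM$ such that
\[
[\Gamma(H^i),\Gamma(H^j)]\subset\Gamma(H^{i+j})\qquad (i,j\geq0).
\]
The bundles of positive index define a filtered pseudodifferential calculus, and $H^0$ defines a foliation, whose holonomy groupoid we call $\HH$. An operator $P$ of order zero has a transverse symbol $\sigma$, which lives on a bundle $N$ of nilpotent groups. When $\sigma$ is holonomy invariant and Rockland, Cren \cite{Cren} constructs classes
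\[
[\sigma]\in\kk^{\HH}(C_0(M),C^*(N)),\qquad [P]\in\kk(C^*(\HH),\mathbb C),
\]
and a class $[\PP]$ over a deformation groupoid which interpolates between the descent $j_\HH[\sigma]$ and $[P]$. For an amenable foliation this gives the transverse index formula $[P]=j_\HH[\sigma]\otimes\ind_H^{hol}$. When $H^1=TM$, the class $[P]$ is due to Hilsum and Skandalis \cite{HS}.

The proof in \cite{Cren} follows \cite{HS}. In a foliated chart, $P$ is compressed to a transversal. Support and wave front set arguments show that the compression is pseudodifferential, and its symbol is computed. The connections of \cite{CS} then give local compactness statements, which are patched together and carried over to the deformation groupoid.

We replace all these steps by the inequality
\[
\dist(T,B)\leq 7\,\|T_0\| .
\]
Here $B$ is the $C^*$-algebra of the deformation groupoid, $T$ is a sum of products of a leafwise kernel and an order zero family, and $T_0$ is its value at $t=0$. Thus $T$ is compact as soon as $T_0$ is, and the theorem reduces to the definition of descent. We need no calculus on transversals, no wave front sets, no connections and no compactness theorem for operators of negative order. As in \cite{Cren}, symbols and operators may lie in the $C^*$-closures, and amenability is used only to define $\ind_H^{hol}$.

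The inequality comes from a dyadic decomposition along the zoom action. This action was brought into pseudodifferential theory by Debord and Skandalis \cite{DS} and by van Erp and Yuncken \cite{vEY}. McDonald \cite{McD} used the almost orthogonality of the dyadic pieces, an observation he credits to Mohsen, to prove that operators of order zero are bounded; on nilpotent groups the method goes back to Knapp and Stein \cite{KS}. For $H^0=0$, statements like ours belong to the $C^*$-theory of the filtered calculus, see \cite{AMY,Ewert}. What we add is that almost orthogonality survives multiplication by leafwise kernels, and that grouping the pieces into long blocks gives a bound by the $C^*$-norm of $T_0$.

Section 2 sets up the groupoids and their algebras. Section 3 recalls the calculus and proves the inequality. Section 4 constructs the cycles and compares them.

\section{Geometric preliminaries}

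\subsection{The groupoids}

Let $G=T_HM$ be the bundle of simply connected graded nilpotent groups with Lie algebras $H^1\oplus H^2/H^1\oplus\cdots$, and let $\delta_\lambda$ be its dilations. Let $q\colon G\to N=T_{H/H^0}M$ be the quotient by $H^0$. Flows tangent to $H^0$ preserve each $H^i$, so $\HH$ acts on $N$. We write the elements of $\HH\ltimes N$ as $\gamma n$ with $n\in N_{s(\gamma)}$.

The theorem is stated in terms of two Lie groupoids, for which we refer to \cite{vEYgr}, \cite{Mohsen} and \cite[\S2.2]{Cren}. We restrict them to $M\times[0,1]$:
\begin{align*}
\T&=\big(M\times M\times(0,1]\big)\sqcup\big(G\times\{0\}\big),\\
\Th&=\big(M\times M\times(0,1]\big)\sqcup\big((\HH\ltimes N)\times\{0\}\big).
\end{align*}
The sections of their algebroids are generated by the vector fields $t^iX$ with $X\in\Gamma(H^i)$, where $i\geq1$ for $\T$ and $i\geq0$ for $\Th$. The inclusions of algebroids integrate to smooth morphisms
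\[
\varphi\colon\T\to\Th,\qquad \iota\colon\HH\times[0,1]\to\Th .
\]
For $t>0$, $\varphi$ is the identity and $\iota(\gamma,t)=(r(\gamma),s(\gamma),t)$. At $t=0$, they are $q$ and the identity of $\HH$, followed by the inclusions in $\HH\ltimes N$. The zoom $\alpha_\lambda$ sends $(x,y,t)$ to $(x,y,t/\lambda)$, and acts at $t=0$ by dilating $G$ or $N$. It commutes with $\varphi$, and $\alpha_\lambda\iota(\gamma,t)=\iota(\gamma,t/\lambda)$.

The groupoids $\HH$ and $\Th$ need not be Hausdorff. As usual, a test function on them is a finite sum of test functions on Hausdorff open subsets.

\subsection{Convolution algebras}

Fix a $\mathbb Z/2$-graded hermitian bundle $E\to M$ on which $\HH$ acts by even unitaries. For a Lie groupoid $\G$ over $M$ or $M\times[0,1]$, let $\Cc(\G;E)$ be the convolution algebra of test kernels with values in $\operatorname{Hom}(s^*E,r^*E)\otimes\Omega^{1/2}$. Its maximal completion $C^*(\G;E)$ is the algebra of compact operators on the Hilbert $C^*(\G)$-module $\E(\G)=C^*(\G,r^*E)$. Its multipliers are the adjointable operators on that module. A fixed positive density on $M$ lets us view kernels as densities along the fibres of $r$.

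Put $B=C^*(\Th;E)$, $B_0=C^*(\HH\ltimes N;E)$ and $\mathcal K=\mathcal K(L^2(M;E))$. We use two standard consequences of Renault's disintegration theorem (see \cite{MW} for that theorem in the non-Hausdorff case).
\begin{itemize}
\item[(F1)] Let $\G\to\G'$ be a smooth morphism which is the identity on units. By push-forward and convolution, $\Cc(\G;E)$ acts on both sides of $\Cc(\G';E)$. This gives a nondegenerate $*$-homomorphism $C^*(\G;E)\to\m(C^*(\G';E))$, functorially in the morphism.
\item[(F2)] The sequence $0\to C_0((0,1],\mathcal K)\to B\to B_0\to0$ is exact.
\end{itemize}
Through $\varphi$, we regard multipliers of $C^*(\T;E)$ as multipliers of $B$. Through $\iota$ and the action on $E$, we do the same for $a\in C^*(\HH)$. A multiplier $T$ of $B$ has values $T_0\in\m(B_0)$ and $T_t\in\mathcal B(L^2(M;E))$ for $t>0$. Note that $a_t$ is the same operator for all $t>0$.

\begin{lem}\label{fibres}
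Let $T\in\m(B)$.
\begin{itemize}
\item[(a)] $\|T\|=\sup_{t\in[0,1]}\|T_t\|$.
\item[(b)] If $T\in B$, then $\limsup_{t\to0}\|T_t\|\leq\|T_0\|$.
\item[(c)] As $t\to0$, $T_t$ converges strongly to an operator of norm at most $\|T_0\|$.
\end{itemize}
\end{lem}

\begin{proof}
By (F2) the evaluations are jointly injective on $B$, hence on $\m(B)$. This gives (a). For (b), $\|T_0\|$ is the distance from $T$ to $C_0((0,1],\mathcal K)$.

For (c), apply (F1) to the morphism $\Th\to M\times M\times[0,1]$ given by range and source. It makes $T$ an operator on the Hilbert module $C([0,1],L^2(M;E))$, and so a strongly continuous family on $[0,1]$. This family equals $T_t$ for $t>0$. At $t=0$ it is the image of $T_0$ in the representation defined by $\HH\ltimes N\to M\times M$.
\end{proof}

\begin{lem}\label{product}
If $a\in\Cc(\HH)$ and $h\in\Cc(\T;E)$, then $ah$ and $ha$ belong to $\Cc(\Th;E)$. The products $ah$ span a dense subspace of $B$.
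\end{lem}

\begin{proof}
The product $ah$ is the push-forward of $a\otimes h$ by
\[
m\colon\HH\times_M\T\to\Th,\qquad m(\gamma,\xi)=\iota(\gamma,t(\xi))\,\varphi(\xi).
\]
For $t>0$ this map is $(\gamma,(s(\gamma),y,t))\mapsto(r(\gamma),y,t)$. At $t=0$ it is $(\gamma,\xi)\mapsto\gamma\,q(\xi)$. So $m$ is a surjective submersion on each level of $t$. Since $t$ is a submersion on both spaces, $m$ is a surjective submersion. Hence $m_*$ maps test sections onto test kernels. Every test section is a uniform limit of sums of tensors $a\otimes h$ supported in a fixed compact set, which gives the density. Finally $ha=(a^*h^*)^*$.
\end{proof}

\section{The calculus of order zero}

\subsection{Operators and transverse symbols}

Following \cite{vEY}, a family of order zero is a properly supported $r$-fibred distribution $\PP$ on the tangent groupoid such that $\alpha_{\lambda*}\PP-\PP$ is smooth for all $\lambda>0$. Let $\bPsi_c$ consist of the restrictions to $\T$ of such families, with coefficients in $E$, which are compactly supported over $[0,1]$. It is a $*$-algebra which contains $\Cc(M)$, and $\Cc(\T;E)$ is an ideal in it \cite{vEY,DH}. Its elements are multipliers of $C^*(\T;E)$; this is known \cite{AMY}, and Remark~\ref{bounded} gives a proof.

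Let $\bPsi_0$ be the norm closure of $\bPsi_c$. Let $\Psi_0\subset\mathcal B(L^2(M;E))$ be the norm closure of the operators $\PP_1$ with $\PP\in\bPsi_c$. Both algebras have a countable approximate unit in $\Cc(M)$. The algebras of families and operators bounded at infinity are therefore multiplier algebras:
\begin{align*}
\bPsi&=\{\PP\in\m(C^*(\T;E)) : f\PP,\PP f\in\bPsi_0\text{ for all }f\in C_0(M)\}=\m(\bPsi_0),\\
\Psi&=\{P\in\mathcal B(L^2(M;E)) : fP,Pf\in\Psi_0\text{ for all }f\in C_0(M)\}=\m(\Psi_0).
\end{align*}
(In \cite{Cren} the first condition is imposed for all $f\in C_0(M\times[0,1])$, which is more restrictive.) The $*$-homomorphism $\ev_1\colon\bPsi_0\to\Psi_0$ has dense range, so it is onto. A surjection of $\sigma$-unital $C^*$-algebras extends to a surjection of their multiplier algebras \cite[Proposition 6.8]{Lance}. Thus
\begin{equation}\label{lift}
\text{every }P\in\Psi\text{ equals }\PP_1\text{ for some }\PP\in\bPsi .
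\end{equation}
If $P$ is odd, we may replace $\PP$ by its odd part.

Let $C_M^*(N;E)$ be the ideal of multipliers $F$ of $C^*(N;E)$ such that $fF\in C^*(N;E)$ for all $f\in C_0(M)$. The algebra $\Sigma^0(N;E)$ of transverse symbols of \cite{Cren} is a subalgebra of $\m(C^*(N;E))/C_M^*(N;E)$, and we need nothing else about it.

\begin{mydef}
The \emph{transverse symbol} of $\PP\in\bPsi$ is the class of $q_*\PP_0$ modulo $C_M^*(N;E)$. It is the push-forward of the principal symbol of $\PP_1$, and is also called the transverse symbol of $\PP_1$.
\end{mydef}

\subsection{Almost orthogonality}

Restriction to $[0,\frac12]$, followed by $\alpha_{1/2*}$, is a surjective endomorphism $\alpha$ of $B$. It extends to $\m(B)$, and
\[
(\alpha T)_t=T_{t/2}\ \ (t>0),\qquad \|(\alpha T)_0\|=\|T_0\|,\qquad \alpha a=a\ \ (a\in C^*(\HH)).
\]
The same construction on $\T$ is compatible with $\varphi$, and we also denote it by $\alpha$.

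Say that $h\in\Cc(\T;E)$ has \emph{mean zero} if $\int_{G_x}h_0=0$ for every $x\in M$. Then $h^*$ also has mean zero. For $\PP\in\bPsi_c$, the kernel $\alpha\PP-\PP$ is smooth by definition. It has mean zero because $\delta_{1/2*}$ preserves the total mass of a compactly supported distribution on $G_x$.

\begin{lem}\label{orth}
Let $h\in\Cc(\T;E)$ have mean zero, and let $k$ belong to $\Cc(\Th;E)$ or to $\Cc(\T;E)$. There is a constant $C$ such that
\[
\|k_t\,h_u\|\leq C\,u/t\qquad(0<u\leq t\leq1).
\]
\end{lem}

\begin{proof}
Multiply $h$ on the left by a partition of unity on $M$. We may then assume that the range of its support lies over an open set on which $E$ is trivial and $TM$ has a frame $X_1,\dots,X_n$ adapted to $H^1\subset\dots\subset H^d$. Here $X_i$ is a section of $H^{w_i}$ with $w_i\geq1$. Cut the $X_i$ off away from that range, and put $\X_i=t^{w_i}X_i$. These are sections of both algebroids, so they act on both sides of the test kernels on either groupoid.

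On $G_x$, the left action of the $\X_i$ is by a frame of right invariant vector fields, which are divergence free. In exponential coordinates, $h_0|_{G_x}$ is a test function on $\mathbb R^n$ with integral zero. By the Poincar\'e lemma with compact supports, it is the divergence of a compactly supported vector field depending smoothly on $x$. Expand this field in the frame, and extend its coefficients to kernels $f_1,\dots,f_n\in\Cc(\T;E)$. Then $h-\sum_i\X_if_i$ vanishes at $t=0$, so it equals $tf_0$ with $f_0\in\Cc(\T;E)$.

With the conventions $\X_0=t$ and $w_0=1$, we have $h=\sum_{i=0}^n\X_if_i$. Therefore
\[
k_t\,h_u=\sum_{i=0}^n(u/t)^{w_i}\,(k\X_i)_t\,(f_i)_u .
\]
The $k\X_i$ and $f_i$ are test kernels, so their values are uniformly bounded.
\end{proof}

We recall the Cotlar--Stein lemma \cite[Chapter VII, \S2]{Stein}. If finitely many operators $R_i$ on a Hilbert space satisfy $\|R_i^*R_j\|,\|R_iR_j^*\|\leq c(i-j)^2$ for some $c\colon\mathbb Z\to[0,\infty)$, then $\|\sum_iR_i\|\leq\sum_{p\in\mathbb Z}c(p)$.

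\begin{rem}\label{bounded}
As in \cite{McD}, this shows that each $\PP\in\bPsi_c$ is a multiplier. Put $h=\alpha\PP-\PP$. Lemma~\ref{orth} and the Cotlar--Stein lemma bound $\PP_{2^{-n}t}-\PP_t=\sum_{l<n}h_{2^{-l}t}$ uniformly in $n$ and $t$. For a test section $\xi$ of $E$, $\PP_u\xi$ tends in $L^2$ to $x\mapsto(\int_{G_x}\PP_0)\xi(x)$ as $u\to0$. Hence $\sup_{t>0}\|\PP_t\|<\infty$. Since $\T$ is Hausdorff and amenable, the norm of $C^*(\T;E)$ is $\sup_{t>0}\|k_t\|$. So $\PP$ and $\PP^*$ act boundedly on it.
\end{rem}

\subsection{Compactness is detected at $t=0$}

Let $\V\subset\m(B)$ be the closed linear span of the products $a\PP$ and $\PP a$ with $a\in\Cc(\HH)$ and $\PP\in\bPsi_c$. It contains $B$, by Lemma~\ref{product}. It also contains $a\PP$ and $\PP a$ for all $a\in C^*(\HH)$ and $\PP\in\bPsi$, because each $a\in\Cc(\HH)$ satisfies $a=af=fa$ for some $f\in\Cc(M)$.

\begin{thm}\label{key}
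Every $T\in\V$ satisfies $\dist(T,B)\leq7\|T_0\|$. Consequently, $T\in B$ whenever $T_0\in B_0$.
\end{thm}

\begin{proof}
The second assertion follows by applying the first to $T-b$, where $b\in B$ lifts $T_0$. For the first, we may assume by continuity that $T$ is a finite sum of generators of $\V$.

Put $g=\alpha T-T$. Since $\alpha a=a$, both $g$ and $g^*$ are finite sums of products $ah$ and $ha$, with $a\in\Cc(\HH)$ and $h$ of mean zero. By Lemma~\ref{product}, $g\in\Cc(\Th;E)$. Hence $\alpha^nT-T\in B$ for every $n$, and Lemma~\ref{fibres}(a) gives
\begin{equation}\label{dist}
\dist(T,B)\leq\lim_{n\to\infty}\|\alpha^nT\|=\max\Big(\|T_0\|,\ \limsup_{t\to0}\|T_t\|\Big).
\end{equation}
For a test kernel $k$ on $\Th$ and $t,u>0$, we have $k_t(ah)_u=(ka)_th_u$ and $\|k_t(ha)_u\|\leq\|k_th_u\|\,\|a\|$. Taking $k=g^*$ and $k=g$, Lemma~\ref{orth} gives a constant $C$ with
\begin{equation}\label{gorth}
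\|g_t^*g_u\|,\ \|g_tg_u^*\|\leq C\,u/t\qquad(0<u\leq t\leq1).
\end{equation}

Fix $\varepsilon>0$ and an integer $L\geq1$. The element $S=\alpha^LT-T$ lies in $B$, and $\|S_0\|\leq2\|T_0\|$. By Lemma~\ref{fibres}(b), there is $t_0>0$ such that $\|S_t\|\leq2\|T_0\|+\varepsilon$ for $0<t\leq t_0$. Fix such a $t$, and consider the blocks
\[
R_j=S_{2^{-jL}t}=\sum_{l=jL}^{(j+1)L-1}g_{2^{-l}t}\qquad(j\geq0).
\]
Each has norm at most $2\|T_0\|+\varepsilon$. For $j\geq i+2$, the estimate \eqref{gorth} gives
\[
\|R_i^*R_j\|,\ \|R_iR_j^*\|\leq C\sum_{l<(i+1)L}\ \sum_{l'\geq jL}2^{\,l-l'}\leq2C\,2^{-(j-i-1)L},
\]
and the case $i\geq j+2$ follows by taking adjoints. Apply the Cotlar--Stein lemma, using the first bound when $|i-j|\leq1$. For every $J$ we get
\[
\|T_{2^{-JL}t}-T_t\|=\Big\|\sum_{j<J}R_j\Big\|\leq3\big(2\|T_0\|+\varepsilon\big)+\frac{2\sqrt{2C}}{2^{L/2}-1}.
\]
As $J\to\infty$, Lemma~\ref{fibres}(c) shows that $T_{2^{-JL}t}$ converges strongly to an operator of norm at most $\|T_0\|$. Hence
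\[
\limsup_{t\to0}\|T_t\|\leq7\|T_0\|+3\varepsilon+\frac{2\sqrt{2C}}{2^{L/2}-1}.
\]
The constant $C$ depends on neither $\varepsilon$ nor $L$. Let $\varepsilon\to0$ and $L\to\infty$, and use \eqref{dist}.
\end{proof}

\section{Transverse cycles}

\subsection{The cycle of the symbol}

Let $\sigma\in\Sigma^0(N;E)$ be odd and holonomy invariant, with $\sigma^2=1$. This is the form in which the transversal Rockland condition enters: an invertible symbol from $E^+$ to $E^-$ and its inverse are the two entries of such a $\sigma$. Let $F$ be an odd representative of $\sigma$. Invariance means that, for every $a\in C_c(W)$ with $W\subset\HH$ open and Hausdorff,
\begin{equation}\label{inv}
\gamma\longmapsto a(\gamma)\big(\gamma F_{s(\gamma)}\gamma^{-1}-F_{r(\gamma)}\big)
\end{equation}
is a continuous section of $r^*C^*(N;E)$ over $W$.

As in \cite{Cren}, $\sigma$ need not be self-adjoint. Accordingly, we only require a Kasparov module to satisfy the conditions on $[a,F]$ and $(F^2-1)a$. By polar decomposition, this convention does not change the KK-groups. If $\sigma=\sigma^*$, the arguments below apply verbatim to $(F-F^*)a$ as well. For equivariant KK-theory and the descent $j_\HH$, see \cite{LeGall}, and \cite{MacD} in the non-Hausdorff case.

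\begin{prop}\label{symbol}
The pair $(\E(N),F)$ is an $\HH$-equivariant Kasparov $(C_0(M),C^*(N))$-module, whose class $[\sigma]$ depends only on $\sigma$. Let $\widetilde F\in\m(B_0)$ be the image of $F$ under the inclusion $N\subset\HH\ltimes N$. Then
\[
[a,\widetilde F],\ (\widetilde F^2-1)a\in B_0\qquad(a\in C^*(\HH)),
\]
and $(\E(\HH\ltimes N),\widetilde F)$ represents $j_\HH[\sigma]$.
\end{prop}

\begin{proof}
Since $N$ is a bundle of groups, $C_0(M)$ commutes with $F$. The other two axioms of an equivariant Kasparov module are the hypotheses $\sigma^2=1$ and \eqref{inv}. Two representatives of $\sigma$ are locally compact perturbations of each other, so they give the same class.

The algebra $B_0$ is the maximal crossed product of $C^*(N;E)$ by $\HH$. For $a\in C_c(W)$, the multipliers $[a,\widetilde F]$ and $(\widetilde F^2-1)a$ are the elements of this crossed product given by the sections \eqref{inv} and $\gamma\mapsto a(\gamma)(F^2-1)_{r(\gamma)}$. Such functions $a$ span a dense subspace of $C^*(\HH)$. The last assertion is the definition of descent, since $\E(\HH\ltimes N)=\E(N)\otimes_{C^*(N)}C^*(\HH\ltimes N)$ and $\widetilde F=F\otimes1$.
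\end{proof}

\subsection{The cycle of the operator and the index formula}

We identify $C^*(M\times M)$ with $\mathbb C$ in KK-theory. When the class of $\ev_0\colon C^*(\Th)\to C^*(\HH\ltimes N)$ is invertible, one defines
\[
\ind_H^{hol}=[\ev_0]^{-1}\otimes[\ev_1]\in\kk(C^*(\HH\ltimes N),\mathbb C).
\]
This is the case when $\HH$ is amenable. Indeed, $C^*(\HH\ltimes N)$ is then nuclear, so $\ev_0$ is semisplit, and its kernel is contractible.

\begin{thm}[Cren]\label{main}
Let $\sigma\in\Sigma^0(N;E)$ be odd and holonomy invariant, with $\sigma^2=1$.
\begin{enumerate}
\item Every odd $\PP\in\bPsi$ with transverse symbol $\sigma$ defines a Kasparov $(C^*(\HH),C^*(\Th))$-module $(\E(\Th),\PP)$. Its class satisfies
\[
[\PP]\otimes[\ev_0]=j_\HH[\sigma],\qquad[\PP]\otimes[\ev_1]=[(L^2(M;E),\PP_1)].
\]
\item Every odd $P\in\Psi$ with transverse symbol $\sigma$ defines a K-homology cycle $(L^2(M;E),P)$ of $C^*(\HH)$. If $[\ev_0]$ is invertible, in particular if $\HH$ is amenable, then
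\[
[P]=j_\HH[\sigma]\otimes\ind_H^{hol}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Take $F=q_*\PP_0$ as the representative of $\sigma$. At $t=0$, the morphism $\varphi$ is $q$ followed by the inclusion of $N$. So the value of $\PP\in\m(B)$ at $t=0$ is $\widetilde F$.

Let $a\in C^*(\HH)$. Since $\PP$ and $\PP^2-1$ lie in $\bPsi$, the multipliers $[a,\PP]$ and $(\PP^2-1)a$ lie in $\V$. Their values at $t=0$ lie in $B_0$, by Proposition~\ref{symbol}. By Theorem~\ref{key}, they lie in $B=\mathcal K(\E(\Th))$. Thus $(\E(\Th),\PP)$ is a Kasparov module.

Its image under $\ev_0$ is $(\E(\HH\ltimes N),\widetilde F)$, which represents $j_\HH[\sigma]$. Its image under $\ev_1$ is $(L^2(M;E),\PP_1)$, which is therefore a K-homology cycle. This proves the first part.

For the second, extend $P$ to an odd $\PP\in\bPsi$ by \eqref{lift} and apply the first part. If $[\ev_0]$ is invertible, then
\[
[P]=[\PP]\otimes[\ev_1]=j_\HH[\sigma]\otimes[\ev_0]^{-1}\otimes[\ev_1].\qedhere
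\]
\end{proof}

\begin{rem}
In \cite{Cren}, the compactness conditions for $\PP$ are verified on each fibre over $[0,1]$. For a general multiplier this does not suffice. For example, let $p_t$ be the projection onto the line spanned by $1_{[0,t]}\in L^2[0,1]$, with $p_0=0$. This family is a multiplier of $C([0,1],\mathcal K(L^2[0,1]))$ with compact values, but it is not norm continuous at $0$. Theorem~\ref{key} supplies the required uniformity as $t\to0$.
\end{rem}

\end{document}
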